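# Parametric mixture models with mutually different signatures are universal in high dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Mourahib, Kiriliouk and Segers showed that every multivariate extreme value distribution, and with it every multivariate generalized Pareto distribution, comes from a mixture model whose columns have mutually different signatures. Their factors are arbitrary max-stable vectors. The models fitted to data have one logistic or Hüsler–Reiss factor per signature, and hence only finitely many parameters.

We show that these parametric models become universal as the dimension $d$ grows. One fixed list of $\binom d4$ signatures, with identically distributed factors, approximates every stable tail dependence function with relative error $(4+o(1))/d$. The same bound holds for the censored generalized Pareto distribution functions of the whole vector and of all subvectors of at most $d^\gamma$ variables, where $0<\gamma<1$. For this simultaneous approximation the constant 4 is optimal, even if all factors with log-concave generators are allowed. For the extreme value distribution alone, the order $1/d$ is optimal and the best constant lies between 3 and 4.

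If every extreme direction leaves out $m$ variables, the latter constant takes the exact values 3, 2 and 1 on three successive ranges of $m$. Beyond these ranges, the error decays exponentially in $m$.

## 1 Introduction

Multivariate extreme value (mev) distributions and their multivariate generalized Pareto (mgp) counterparts form infinite-dimensional families. Inference is usually carried out in a parametric subfamily, and one would like to know how much is lost by this choice.

The mixture model of Mourahib, Kiriliouk and Segers [9] takes the componentwise maximum of independent max-stable factors, each weighted by a column of a coefficient matrix. The support of a column is called its signature. Theorem 4.8 of [9] states that every mev distribution is such a mixture, with mutually different signatures. There may be $2^d-1$ columns, and the factors are themselves nonparametric.

The estimation procedure in [10] keeps the signatures different and takes parametric factors. With logistic factors, this is the asymmetric logistic model of Tawn [14]. The representation theorem gives no information on the reach of such models. We determine their worst-case approximation error. It is of exact order $1/d$, so it decreases with the dimension.

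In fixed dimension, max-linear models and generalized logistic mixtures are known to be dense if the number of columns is unbounded; see Fougères, Mercadier and Nolan [6] and Cooley and Thibaud [4]. The number of columns can be controlled by results on the sparsification of sums of norms, due to Bourgain, Lindenstrauss and Milman [3] for zonoids and to Jambulapati, Lee, Liu and Sidford [7] in general. Reis and Rothvoss [12] recently removed the logarithmic factors for zonotopes. Related lower bounds are known for graph cuts [1] and for the star discrepancy [5].

These approximation results allow one signature to be repeated many times. Our problem is to find the price of forbidding repetitions. For the upper bound, we separate the columns by erasing four entries from each. For the lower bounds, we show that each erased entry per column costs about $1/d$, and that smoothing by a log-concave factor cannot make up for a shortage of columns.

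Section 2 fixes the terminology. Section 3 contains the main results, and Section 4 the constructions behind them. Section 5 lists what remains open. The proofs are in the appendices.

## 2 Background

**Notation.** Put $D=\{1,\dots,d\}$. Operations on vectors are componentwise, $e_j$ is the $j$-th unit vector, and $\mathbf 1_J$ is the indicator vector of $J\subseteq D$, with $\mathbf 1=\mathbf 1_D$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

### 2.1 Extreme value and generalized Pareto distributions

All mev distributions have unit-Fréchet margins. Thus $G(x)=\exp\{-\ell(1/x)\}$, where the stable tail dependence function (stdf) is
$$\ell(x)=\mathsf E\max_{j\in D}x_jW_j,\qquad x\in[0,\infty)^d,$$
for a *generator* $W\ge0$ with $\mathsf EW=\mathbf 1$. In the language of [9, 13], $\ln W$ is a $U$-generator. We have $\max x\le\ell(x)\le\ell(\mathbf 1)\max x$ and $\ell(\mathbf 1)\le d$.

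On the logarithmic scale, the exponent measure is
$$B\mapsto\int_{\mathbb R}\mathsf P[\ln W+v\mathbf 1\in B]\,e^{-v}\,dv .$$
It gives mass $\ell(e^{-y})$ to $\{z\not\le y\}$. For non-empty $J\subseteq D$, the mgp distribution $H_{|J}$ is the law of $z_J$ under this measure, conditioned on $\max z_J>0$. The mgp distribution associated with $G$ is $H=H_{|D}$. Put
$$\psi_{J,y}(w)=\Big(\max_{j\in J}w_j-\max_{j\in J}e^{-y_j}w_j\Big)_+ .$$
With $x=e^{-y}$ on $J$ and $x=0$ elsewhere,
$$\ell(\mathbf 1_J)\,H_{|J}(y)=\mathsf E\,\psi_{J,y}(W)=\ell(x\vee\mathbf 1_J)-\ell(x).\tag{2.1}$$

### 2.2 Extreme directions and the mixture model

A non-empty set $J$ is an *extreme direction* of $G$ if it is the support of $W$ with positive probability. This does not depend on the generator [9, Theorem 3.6].

Let $A=(a_{jk})$ be a non-negative $d\times r$ matrix with unit row sums and non-zero columns $a_1,\dots,a_r$. Let $Z^{(1)},\dots,Z^{(r)}$ be independent mev vectors with stdfs $\ell^{(k)}$ and single extreme direction $D$. The *mixture model* is $M=\max_k a_kZ^{(k)}$. Its distribution $G_M$ is mev, with stdf
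$$\ell_M(x)=\sum_{k=1}^r\ell^{(k)}(a_kx).$$
Its extreme directions are the *signatures* $J_k=\{j:a_{jk}>0\}$ [9, Theorem 4.4 and Proposition 4.5]. We write $H_{M|J}$ for its mgp distributions. Completely dependent factors give the *max-linear model*, with stdf $\ell_A(x)=\sum_k\max_j a_{jk}x_j$.

If the signatures are mutually different, column $k$ accounts for exactly the part of the exponent measure carried by the face $J_k$. The representation in [9, Theorem 4.8] therefore leaves no freedom in the laws of the subvectors $Z^{(k)}_{J_k}$. A version of that theorem with parametric factors has to be approximate.

## 3 Parametric factors with mutually different signatures

### 3.1 Factors and error criteria

**Definition 3.1.** A factor is *log-concave* if it has a generator $e^U$ such that $U$ has a log-concave Lebesgue density on an affine subspace of $\mathbb R^d$, possibly a point. A family of factors is *admissible* if its members are log-concave and if, in each dimension, it has members whose stdf at $\mathbf 1$ is arbitrarily close to 1.

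The following families are admissible:

- the completely dependent factors, for which $U=0$;
- the logistic factors, for which $U$ has independent Gumbel components;
- the Hüsler–Reiss factors, for which $U$ is Gaussian;
- the nonparametric family of all log-concave factors.

Fix an admissible family. Let $\mathcal M_d$ be the set of $d$-variate mixture models with factors from this family and with mutually different signatures.

Since mgp distributions may charge $-\infty$, we compare them above a censoring level $-\tau$. Here $\tau=\tau_d\in[\ln d,\infty)$ is arbitrary, and none of our bounds depends on it. The errors of $M$ as an approximation of $G$ are
$$\delta_\ell=\sup_{x\ge0,\ x\ne0}\Big|\frac{\ell_M(x)}{\ell(x)}-1\Big|,\qquad
\delta_J=\sup_{y\in[-\tau,\infty]^J}\big|H_{M|J}(y)-H_{|J}(y)\big| .$$

The first error describes the Kolmogorov distance between the mev distributions. By homogeneity, $\|G_M-G\|_\infty=\sup_x\varphi(\ell_M(x)/\ell(x))$, where $\varphi(a)=\sup_{u>0}|e^{-au}-e^{-u}|$. The function $\varphi$ is monotone on each side of 1, and $\varphi(a)\sim|a-1|/e$ as $a\to1$. Hence
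$$\|G_M-G\|_\infty\sim\delta_\ell/e\quad\text{when either side tends to }0.\tag{3.1}$$

An exceedance within $J$ may have probability as small as $1/d$ under $H$. A bound of order $1/d$ on $\delta_D$ thus says little about $\delta_J$. We therefore fix $\gamma\in(0,1)$ and also consider
$$\Delta=\max\Big\{\delta_\ell,\ \delta_D,\ \max_{1\le|J|\le d^\gamma}\delta_J\Big\}.$$

### 3.2 Arbitrary extreme directions

**Theorem 3.2.**

(a) *For all large $d$ and every $d$-variate mev distribution $G$, there is $M\in\mathcal M_d$ with*
$$\Delta\le\frac4d+C\,\frac{(\ln d)^{3/2}}{d^{(3-\gamma)/2}} .$$
*Its factors are identically distributed, and its signatures are the $\binom d4$ subsets of $D$ with $d-4$ elements.*

(b) *The constant 4 is optimal:*
$$\lim_{d\to\infty}\ d\,\sup_G\ \inf_{M\in\mathcal M_d}\Delta=4 .$$

(c) *For all large $d$ there is a $G$ such that every $M\in\mathcal M_d$ satisfies*
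$$\min(\delta_\ell,\delta_D)\ge\frac3d-\frac C{d^{6/5}} .$$

Combining (a) and (c) with (3.1) gives the following statement about Tawn's model.

**Corollary 3.3.** *The supremum, over all $d$-variate mev distributions, of the Kolmogorov distance to the asymmetric logistic family lies between $(3-o(1))/(ed)$ and $(4+o(1))/(ed)$.*

**Remark 3.4.** With signatures of size $d-5$, the proof of (a) gives the bound $(5+o(1))/d$ for $\delta_\ell$ and for all $\delta_J$, without restriction on $|J|$.

**Remark 3.5.** The extreme directions of $M$ in (a) are in general not those of $G$. This cannot be avoided. The distribution in Proposition 4.4 below has the single extreme direction $D$, and a member of $\mathcal M_d$ with this property has one column. That proposition, with $p=2$, $n\ge2$, $h=\rho=1$ and $K=4$, then gives $\delta_\ell\ge c$.

### 3.3 Extreme directions that leave out many variables

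For $0\le m<d$, let $E(d,m)=\sup_G\inf_{M\in\mathcal M_d}\delta_\ell$, where $G$ ranges over the mev distributions whose extreme directions all have at most $d-m$ elements.

**Theorem 3.6.** *Let $d\to\infty$ and $m=m_d$.*

(a) *Let $t\in\{1,2,3\}$. If $2^m\ge d^{3-t}(\ln d)^7$ and $2^m=o(d^{4-t})$, then $d\,E(d,m)\to t$.*

(b) *If $2^m\ge d^3$, then $E(d,m)\le C(d\,m^32^{-m})^{1/2}$. If moreover $m=o(d)$, then $E(d,m)=d^{1/2}\,2^{-m/2+o(m)}$.*

## 4 Constructions

### 4.1 Max-linear models with prescribed zeros

In the next statement, zero columns are allowed.

**Proposition 4.1.** *Let $0\le t\le d/2$ and $s\ge1$ be integers, and let $T_1,\dots,T_r$ list every $t$-element subset of $D$ exactly $s$ times. Suppose that $r\ge3$ and $\eta:=(d\ln^3r/r)^{1/2}\le c$. For every $G$ there is a non-negative $d\times r$ matrix $A$ with unit row sums such that:*

- *column $k$ vanishes on $T_k$ and outside some extreme direction of $G$;*
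- *the max-linear model satisfies, for all non-empty $J\subseteq D$,*
$$\max(\delta_\ell,\delta_D)\le\frac t{d-t}+C\eta,\qquad \delta_J\le\frac t{d-t}+C\eta\,|J|^{1/2}.$$

### 4.2 Distributions that are hard to approximate

**Example 4.2.** Fix $h\in(0,1]$. Take disjoint non-empty *blocks* in $\{1,\dots,d-1\}$, with union $V$, and *heights* $\lambda_j\ge2h$ for $j\in V$. A *transversal* is a set consisting of one element of each block. We identify it with a point of the product of the blocks.

Let $I$ be a uniformly distributed transversal. Put $W^*_j=e^{\lambda_j}$ for $j\in I$ and $W_j^*=1$ for all other $j\in D$. Let $b=\mathsf EW^*$, and let $G$ have generator $W^*/b$. Note that $b_d=1$.

We use two versions.

- The *flat example* has $p\ge2$ blocks $V_1,\dots,V_p$ of size $n$, and all heights equal $2h$. Here $1\le b_j\le e^{2h}$, $\ell(\mathbf 1)\le e^{2h}$ and $\sum_jb_j=d+p(e^{2h}-1)$.
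- The *spiked example*, with parameter $f\in(0,1)$ and for large $d$, starts from the flat one with $h=1$, $p=\lceil3/\gamma\rceil$ and $n=\lfloor(d^\gamma-2)/p\rfloor$. It has one more block $V_0$, of size $g=\lfloor d/2\rfloor$ and with heights $\ln(fg)$. Here $b_i\le1+f$ for $i\in V_0$, and $\sum_jb_j\le(1+f)d+O(1)$.

We regard the last row $(a_{dk})_k$ of the coefficient matrix as a probability distribution on the columns. The first result bounds the mean number of zeros per column.

**Lemma 4.3.** *For $G$ as in Example 4.2, every mixture model satisfies*
$$\sum_ka_{dk}\,|D\setminus J_k|\le\delta_\ell\sum_jb_j .\tag{4.1}$$
*In the flat example with $4h\le\tau$, if $\delta_D\le c$, then $\delta_\ell\le C\delta_D$ and*
$$\sum_ka_{dk}\,|D\setminus J_k|\le e^{2h}(1+C\delta_D)\,d\,\delta_D .\tag{4.2}$$

The next two results show that a good approximation must spread its weight over many columns. They make no assumption on the signatures.

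**Proposition 4.4.** *Let $G$ be the flat example and let $M$ have log-concave factors. For every set $R_0$ of at most $\rho$ columns and every $K\ge1$,*
$$\sum_{k\in R_0}a_{dk}\le\frac1K+\frac\rho{n^p}+C\,4^p\,\frac{\delta_\ell}h\Big(1+\sqrt{K\rho/n}\Big).$$

**Proposition 4.5.** *Let $G$ be the spiked example, with $f$ and $\gamma$ fixed. Then $\sum_{k\in R_0}a_{dk}\to0$ as $d\to\infty$, uniformly over all $M$ with log-concave factors and $\Delta\le4/d$, and over all sets $R_0$ of at most $d^3$ columns.*

## 5 Conclusion

In high dimensions, the nonparametric factors in [9, Theorem 4.8] can be replaced by copies of one parametric factor, with a list of signatures that does not depend on the distribution. The resulting error is of exact order $1/d$. In the worst case, the additional parameters of the Hüsler–Reiss family do not improve the leading term of $\Delta$.

We have not determined the best constant for $\delta_\ell$ alone, or for $\delta_D$ alone, when the extreme directions are arbitrary. It lies in $[3,4]$. The difficulty is that there are about $d^3/6$ signatures with three zeros, which is the order at which Proposition 4.4 stops being effective. The exponential rate of $E(d,m)$ for $m$ proportional to $d$ is also left open.

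## A Proofs of Section 3

**Lemma A.1.** *Let $A\ge0$ have unit row sums. Let $N_1,\dots,N_r$ be distinct proper subsets of $D$ such that column $k$ vanishes on $N_k$. Then there are models in $\mathcal M_d$, with identically distributed factors and signatures $D\setminus N_k$, whose errors $\delta_\ell$ and $\delta_J$ are arbitrarily close to those of $\ell_A$.*

*Proof.* Add $\epsilon>0$ to each $a_{jk}$ with $j\notin N_k$ and normalize the rows, to obtain $A'$. Use a common factor whose stdf at $\mathbf 1$ is at most $1+\epsilon$. Then $\ell_{A'}\le\ell_M\le(1+\epsilon)\ell_{A'}$, so $\ell_M\to\ell_A$ uniformly on bounded sets as $\epsilon\to0$. This suffices for $\delta_\ell$ by homogeneity, and for $\delta_J$ by (2.1), because $\tau<\infty$. ∎

*Proof of Theorem 3.2.* (a) Apply Proposition 4.1 with $t=4$ and $s=1$, so that $\eta\le C(\ln d/d)^{3/2}$. Then apply Lemma A.1 with $N_k=T_k$.

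(b) By (a), only the lower bound is needed. Let $G$ be the spiked example and let $M\in\mathcal M_d$ have $\Delta\le4/d$. Since the signatures are different, at most $d^3$ columns have fewer than four zeros. Their total weight is $o(1)$ by Proposition 4.5. Now (4.1) gives
$$4-o(1)\le\Delta\,\{(1+f)d+O(1)\}.$$
The lower limit in (b) is thus at least $4/(1+f)$. Let $f\to0$.

(c) Take the flat example with $p=3$, $n=\lfloor(d-1)/3\rfloor$ and $h=d^{-1/5}$. We may assume that $\epsilon:=\min(\delta_\ell,\delta_D)\le3/d$. By Lemma 4.3, $\delta_\ell\le C/d$ and
$$\sum_ka_{dk}|D\setminus J_k|\le(1+Cd^{-1/5})\,d\epsilon .$$
At most $d^2$ columns have fewer than three zeros. By Proposition 4.4 with $K=d^{1/5}$, their total weight is at most $Cd^{-1/5}$. The left-hand side above is therefore at least $3-Cd^{-1/5}$. ∎

*Proof of Theorem 3.6.* **Upper bounds.** In case (b), put $t=0$. Apply Proposition 4.1 with $s=\lfloor2^{m-t}/\binom mt\rfloor$. Column $k$ vanishes on $T_k$ and has at least $m$ zeros. It therefore vanishes on a set $T_k'\supseteq T_k$ with exactly $m$ elements.

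Join column $k$ to the $2^{m-t}$ sets $N$ with $T_k\subseteq N\subseteq T'_k$. Each set $N$ is joined to at most $s\binom mt\le2^{m-t}$ columns. By Hall's theorem, we can choose distinct sets $N_k$, and Lemma A.1 applies. Hence $E(d,m)\le t/(d-t)+C\eta$.

In case (a) we have $m=O(\ln d)$, so $cd^3\ln^4d\le r\le d^4$ and $\eta=o(1/d)$. In case (b) we have $r=2^m$ and $\eta\le(d\,m^32^{-m})^{1/2}\to0$.

**Lower bounds.** Let the first $d'=d-m$ variables follow the flat example with $h=1$ and $n=\lfloor(d'-1)/p\rfloor$. Add $m$ independent variables. All extreme directions then have at most $d'$ elements.

Given $M\in\mathcal M_d$, keep its first $d'$ components and discard the zero columns. This does not increase $\delta_\ell$. The factors remain log-concave by Prékopa's theorem, recalled in Appendix B. Each signature now occurs at most $2^m$ times.

For (a), take $p=3$ and assume $\delta_\ell\le4/d$. At most $2^m(d+1)^{t-1}=o(d^3)$ columns have fewer than $t$ zeros. By Proposition 4.4, their weight is at most $1/K+o(1)$ for every fixed $K$, and hence is $o(1)$. Then (4.1) gives $t-o(1)\le\delta_\ell\,(d+O(1))$.

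For (b), put $\theta=\min\{m,\log_2(d/m)\}\to\infty$ and $p=\lceil2m/\theta\rceil=o(m)$. For large $d$ we have $n\ge d/m$, so $n^p\ge2^{2m}\ge8\cdot2^m$.

If $\delta_\ell\ge1/(2e^2d)$, we are done, since $1/d\ge d^{1/2}2^{-m/2}$. Otherwise, (4.1) shows that the columns without zeros have weight at least $1/2$. There are at most $2^m$ of them. Proposition 4.4 with $K=8$ yields
$$\delta_\ell\ge c\,4^{-p}(n2^{-m})^{1/2}\ge d^{1/2}2^{-m/2-o(m)}.\qquad∎$$

## B Proofs of Section 4

We use the following standard results.

- *Prékopa's theorem* [11]. Integrating out some variables of a log-concave function gives a log-concave function.
- *Borell's lemma* [2]. If $\nu$ is a log-concave probability measure and $F$ is a seminorm, then $\nu(F>u\int F\,d\nu)\le2e^{-cu}$ for all $u>0$.
- *Dudley's bound* [15, Chapter 5]. Let $0\in\mathcal V\subset\mathbb R^r$, and let $\mathcal N(u)$ be its covering numbers for the norm $r^{-1/2}\|\cdot\|_2$. For independent uniform signs $\xi_k$ and every $u_0>0$,
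$$\mathsf E\sup_{v\in\mathcal V}\Big|\frac1r\sum_k\xi_kv_k\Big|\le Cu_0+\frac C{\sqrt r}\int_{u_0}^\infty\sqrt{\ln\mathcal N(u)}\,du .$$
- *Bernstein's inequality* [15, Chapter 2]. Consider the average of $r$ independent variables with values in $[0,B]$ and means at most $\mu$. It deviates from its mean by more than $C(\sqrt{B\mu u/r}+Bu/r)$ with probability at most $2e^{-u}$.

*Proof of Proposition 4.1.* Put $q=t/d$, and note that $r\ge d$.

**Step 1: erasing entries.** Let $T$ be a uniform $t$-element subset of $D$, independent of $W$. Then $W\mathbf 1_{D\setminus T}/(1-q)$ is a generator. Let $\bar\ell$ and $\bar H_{|J}$ be its stdf and mgp distributions. An index maximizing $x_jW_j$ lies outside $T$ with probability $1-q$, so
$$\ell\le\bar\ell\le\ell/(1-q).\tag{B.1}$$

Let $Y\sim H_{|J}$ be independent of $T$, and obtain $Y'$ by setting the coordinates in $T$ to $-\infty$. Then $\bar H_{|J}$ is the law of $Y'$ given $\max Y'>0$.

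Fix $y$ and put $\alpha=H_{|J}(y)$. Consider the events $\mathcal A=\{Y\le y\}\subseteq\mathcal A'=\{Y'\le y\}$ and $\mathcal K=\{\max Y'\le0\}$. Given $Y$, each of $\mathcal K$ and $\mathcal A'\setminus\mathcal A$ has probability at most $q$, because each requires a specified index to be erased. Moreover,
$$\mathsf P[\mathcal K^c]\{\bar H_{|J}(y)-\alpha\}
=\mathsf P[\mathcal A'\setminus(\mathcal A\cup\mathcal K)]+\alpha\,\mathsf P[\mathcal K\setminus\mathcal A]-(1-\alpha)\,\mathsf P[\mathcal K\cap\mathcal A].$$
The right-hand side lies between $-q\alpha(1-\alpha)$ and $q(1-\alpha^2)$. Hence
$$|\bar H_{|J}-H_{|J}|\le q/(1-q)=t/(d-t).\tag{B.2}$$

**Step 2: sampling the stdf.** This step adapts the argument of [7], which builds on [3].

For $x\in\mathbb R^d$ and $w\ge0$, write $\|x\|_\ell=\ell(|x|)$ and $\|x\|_w=\max_jw_j|x_j|$. Let $\nu$ be the probability measure with density proportional to $e^{-\|x\|_\ell}$. It is log-concave, and $\int\|x\|_\ell\,d\nu=d$. The homogeneous function
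$$\omega(w)=\frac1{2d}\int\|x\|_w\,d\nu(x)+\frac{\max w}{2\ell(\mathbf 1)}$$
satisfies $\mathsf E\,\omega(W)=1$. Replacing $W$ by $W/\omega(W)$ under the measure $\omega(W)\,d\mathsf P$, we may assume that $\omega(W)=1$ almost surely.

Take independent copies $W^{(k)}$ of $W$ and put $w_k=W^{(k)}\mathbf 1_{D\setminus T_k}$. Then
$$\int\|x\|_{w_k}\,d\nu\le2d,\qquad\max w_k\le2\ell(\mathbf 1)\le2d .$$
Let $\mathbb B$ be the unit ball of $\|\cdot\|_\ell$, and let
$$\Xi=\sup_{x\in\mathbb B}\Big|\frac1r\sum_k\|x\|_{w_k}-(1-q)\bar\ell(|x|)\Big| .$$
The subtracted term is the expectation of the average, and it is at most 1.

Condition on the $w_k$ and put $\|x\|_*=\max_k\|x\|_{w_k}$. By Borell's lemma and a union bound, the set $\mathbb K=\{\|x\|_*\le L\}$ has $\nu(\mathbb K)\ge1/2$ for $L=Cd\ln r$.

Suppose that $x_1,\dots,x_N\in\mathbb B$ are more than $u$ apart in $\|\cdot\|_*$. The sets $\mathbb K+(2L/u)x_i$ are disjoint. By the triangle inequality, each has measure at least $e^{-2L/u}/2$. Thus $N\le2e^{2L/u}$. Since $N=1$ for $u\ge4d$, we get $\ln N\le CL/u$ for all $u>0$.

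For $x,x'\in\mathbb B$,
$$\frac1r\sum_k(\|x\|_{w_k}-\|x'\|_{w_k})^2\le2(1+\Xi)\,\|x-x'\|_* .$$
The set $\{(\|x\|_{w_k})_k:x\in\mathbb B\}$ therefore has $\ln\mathcal N(u)\le CL(1+\Xi)/u^2$, and $\mathcal N(u)=1$ for $u\ge2d$. Symmetrization and Dudley's bound with $u_0=1/r$ give $\mathsf E\,\Xi\le C\eta\,(1+\mathsf E\,\Xi)^{1/2}$. As $\Xi$ is bounded, $\mathsf E\,\Xi\le C\eta$. Hence $\Xi\le C\eta$ with probability at least $3/4$.

**Step 3: sampling the mgp distributions.** Put
$$\eta_J=\Big(\frac{|J|\,\ell(\mathbf 1)\ln r}{\ell(\mathbf 1_J)\,r}\Big)^{1/2},$$
so that $\eta_D\le\eta$ and $\eta_J\le\eta|J|^{1/2}$. Since $\delta_J\le1$, only sets with $\eta_J\le1$ need to be considered.

The margins of $\bar H_{|J}$ are continuous on $[-\tau,\infty]$. In each coordinate, choose at most $r^2+1$ grid points, including both endpoints, with marginal increments at most $r^{-2}$. This gives at most $r^{3|J|}$ grid vectors. Every $y\in[-\tau,\infty]^J$ lies between two of them at which $\bar H_{|J}$ differs by at most $1/r$.

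The variables $\psi_{J,y}(w_k)$ are non-decreasing in $y$, lie in $[0,2\ell(\mathbf 1)]$, and have means at most $\ell(\mathbf 1_J)$. Apply Bernstein's inequality at each grid vector, with $u=8|J|\ln r$. The total failure probability is at most $2\sum_Jr^{-5|J|}<1/2$. Outside the failure event, for all these $J$ and all $y\in[-\tau,\infty]^J$,
$$\frac1{r(1-q)}\sum_k\psi_{J,y}(w_k)=\bar\ell(\mathbf 1_J)\{\bar H_{|J}(y)+O(\eta+\eta_J)\}.\tag{B.3}$$

**Step 4: normalizing.** Fix an outcome for which $\Xi\le C\eta$ and (B.3) hold. The matrix with columns $w_k/\{r(1-q)\}$ has row sums $1+O(\eta)$, as is seen by taking $x=e_j$. Divide each row by its sum to obtain $A$. This matrix has the required zeros, and $\ell_A=(1+O(\eta))\bar\ell$ uniformly.

If $(1-\epsilon)w\le w'\le(1+\epsilon)w$ with $0\le\epsilon\le1$, then
$$|\psi_{J,y}(w')-\psi_{J,y}(w)|\le2\epsilon\max_{j\in J}w_j .$$
Indeed, write $\psi_{J,y}(w)=(u-v)_+$, where $u$ and $v$ are the two maxima in its definition. Then $\psi_{J,y}(w')$ lies between $(1+\epsilon)(u-v)_+-2\epsilon u$ and $(1-\epsilon)(u-v)_++2\epsilon u$.

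Consequently (B.3) remains true with $\sum_k\psi_{J,y}(a_k)$ on the left. Divide by $\ell_A(\mathbf 1_J)$ and use (2.1), (B.1) and (B.2). ∎

*Proof of Lemma 4.3.* Put $\zeta_j=\sum_{k:\,j\notin J_k}a_{dk}$. The left-hand side of (4.1) equals $\sum_{j<d}\zeta_j$. For $j<d$ and $x=e_j+e_d/b_j$ we have $\ell(x)=1$, because $W_j^*\ge1=W_d^*$. On the other hand,
$$\ell_M(x)\ge\sum_k\max(a_{jk},a_{dk}/b_j)\ge1+\zeta_j/b_j .$$
Thus $\zeta_j\le b_j\delta_\ell$, which proves (4.1).

Now consider the flat example. By (2.1),
$$|\ell_M(x)/\ell_M(\mathbf 1)-\ell(x)/\ell(\mathbf 1)|\le\delta_D,\qquad x\in[0,1]^d .$$
If $\max x=1$, then $\ell(x)/\ell(\mathbf 1)\ge e^{-2}$, and so
$$\ell_M(x)/\ell(x)=(1+O(\delta_D))\,\ell_M(\mathbf 1)/\ell(\mathbf 1).$$
The left-hand side equals 1 at $x=e_1$. Hence $\delta_\ell\le C\delta_D$.

All coordinates of $W^*/b$ lie in $[e^{-2h},e^{2h}]$. Since $4h\le\tau$, the $j$-th margin of $H$ vanishes at $-\tau$. The mgp vector of $M$ therefore has its $j$-th coordinate equal to $-\infty$ with probability at most $\delta_D$. This probability is
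$$\sum_{k:\,j\notin J_k}\ell^{(k)}(a_k)/\ell_M(\mathbf 1)\ge\zeta_j/\ell_M(\mathbf 1).$$
As $\ell_M(\mathbf 1)\le e^{2h}(1+C\delta_D)$, inequality (4.2) follows. ∎

For the remaining proofs, let $G$ be as in Example 4.2 and let the factors of $M$ have generators $e^{U^{(k)}}$ as in Definition 3.1. Define
$$\Lambda_k(B)=\int\mathsf P[U^{(k)}+\ln(a_kb)+v\mathbf 1\in B]\,e^{-v}dv,\qquad
\Lambda_*(B)=\int\mathsf P[\ln W^*+v\mathbf 1\in B]\,e^{-v}dv .$$
Thus $\Lambda=\sum_k\Lambda_k$ and $\Lambda_*$ are the exponent measures of $M$ and $G$, translated by $\ln b$.

The slab $\{0<z_d\le h\}$ has mass $a_{dk}(1-e^{-h})$ under $\Lambda_k$ and mass $1-e^{-h}$ under $\Lambda_*$. Let $Q_k$ (for $a_{dk}>0$) and $Q_*$ be the normalized restrictions to the slab. Let $Q$ be the law of the pair $(k,z)$, where $k$ has probabilities $a_{dk}$ and, given $k$, $z\sim Q_k$.

Under $Q_*$, we have $z_j\in(\lambda_j,\lambda_j+h]$ for $j\in I$ and $z_j\in(0,h]$ otherwise. Put
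$$X=\{j\in V:z_j>\lambda_j\}.$$
The next lemma says that each log-concave factor can serve essentially one transversal.

**Lemma B.1.** *Let $p'$ be the number of blocks and put $\epsilon=2e\,\delta_\ell/(1-e^{-h})$. Then*
$$|Q[X\cap S=\emptyset]-\mathsf P[I\cap S=\emptyset]|\le\epsilon,\qquad S\subseteq V.\tag{B.4}$$
*Moreover, there are transversals $I_k$ such that the event*
$$\mathcal G=\{X=I_k\text{ and }z_j\le\lambda_j+h\text{ for all }j\in V\}$$
*satisfies $Q[\mathcal G^c]\le27p'\epsilon$.*

*Proof.* Put $F_k(S,u)=Q_k[z_j\le\lambda_j+u\text{ for all }j\in S]$ and $F=\sum_ka_{dk}F_k$. Define $F_*$ from $Q_*$ in the same way.

The quantity $(1-e^{-h})F(S,u)$ is the difference of the two values $\ell_M(be^{-y})$ with $y_d=0$ and $y_d=h$, where $y_j=\lambda_j+u$ on $S$ and $y_j=\infty$ elsewhere. The same holds for $F_*$ and $\ell$. For $u\ge-h$, both values of $\ell$ are at most $e$. Thus $|F-F_*|\le\epsilon$ for $u\ge-h$. Also,
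$$F_*(S,-h)=F_*(S,0)=\mathsf P[I\cap S=\emptyset],\qquad F_*(S,h)=1 .$$
This proves (B.4).

Up to a constant, $F_k(S,u)$ is the integral over $(U^{(k)},v)$ of a log-concave function times the indicator of a set that is convex in $(U^{(k)},v,u)$. By Prékopa's theorem, it is log-concave in $u$. With $\phi_k(S)=F_k(S,0)$, we get
$$\phi_k(S)\{1-\phi_k(S)\}\le F_k(S,0)-F_k(S,-h)F_k(S,h)\le\{F_k(S,0)-F_k(S,-h)\}+\{1-F_k(S,h)\}.$$
Therefore
$$\sum_ka_{dk}\,\phi_k(S)\{1-\phi_k(S)\}\le3\epsilon,\qquad S\subseteq V.\tag{B.5}$$

Fix a block $V_l$ and let $N=|X\cap V_l|$. Taking $S=V_l$ in (B.4) gives $Q[N=0]\le\epsilon$. Averaging (B.4) over all $S\subseteq V_l$ gives
$$\tfrac12-\epsilon\le\mathsf E_Q2^{-N}\le\tfrac12+\tfrac12Q[N=0]-\tfrac14Q[N\ge2].$$
Hence $Q[N\ne1]\le7\epsilon$.

Put $\beta_k=Q_k[N\ne1]$ and $\alpha_{ki}=Q_k[X\cap V_l=\{i\}]$. For independent copies $X,X'$ under $Q_k$, the product $\phi_k(S)\{1-\phi_k(S)\}$ is the probability that $S$ misses $X$ and meets $X'$. Its average over $S\subseteq V_l$ is thus at least
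$$\tfrac14\sum_{i\ne i'}\alpha_{ki}\alpha_{ki'}\ge\tfrac14\big(1-2\beta_k-\max_i\alpha_{ki}\big).$$
By (B.5), $\sum_ka_{dk}(1-\max_i\alpha_{ki})\le12\epsilon+14\epsilon$.

Let $I_k$ consist of a maximizing index from each block. Then $Q[X\ne I_k]\le26p'\epsilon$. Finally, $1-F(V,h)\le\epsilon$. ∎

Let $\pi_*$ be the uniform distribution on $V_1\times\dots\times V_p$, where $|V_l|=n$. For a signed measure $\sigma$ on this set, put $\|\sigma\|_\square=\max|\sigma(B_1\times\dots\times B_p)|$, the maximum being over all $B_l\subseteq V_l$.

**Lemma B.2.** *For every non-negative measure $\pi$ on $V_1\times\dots\times V_p$, every set $\mathcal I$ of at most $\rho$ points and every $K\ge1$,*
$$\pi(\mathcal I)\le\frac1K+\frac\rho{n^p}+12^{p/2}\,\|\pi-\pi_*\|_\square\Big(1+\sqrt{K\rho/n}\Big).$$

*Proof.* Put $\sigma=\pi-\pi_*$, and let $\sigma_i$ be its slice with first coordinate $i$. We first derive a multilinear form of Littlewood's mixed-norm inequality [8]. For sign vectors $\xi^1,\dots,\xi^p$, splitting each block by sign gives
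$$\Big|\sum\sigma(i_1,\dots,i_p)\,\xi^1_{i_1}\cdots\xi^p_{i_p}\Big|\le2^p\|\sigma\|_\square .$$
Take $\xi^2,\dots,\xi^p$ independent and uniform, and let $\Sigma_i$ be the coefficient of $\xi_i^1$. Optimizing over $\xi^1$ gives $\sum_i|\Sigma_i|\le2^p\|\sigma\|_\square$.

The fourth-moment bound for Rademacher sums, iterated with Minkowski's inequality, gives $\mathsf E\Sigma_i^4\le3^{p-1}\|\sigma_i\|_2^4$. Since $\mathsf E\Sigma_i^2=\|\sigma_i\|_2^2$, Hölder's inequality yields $\mathsf E|\Sigma_i|\ge3^{-p/2}\|\sigma_i\|_2$. Hence
$$\sum_i\|\sigma_i\|_2\le12^{p/2}\|\sigma\|_\square .$$

At most $n/K$ slices contain more than $K\rho/n$ points of $\mathcal I$. Their union has $\pi$-mass at most $1/K+\|\sigma\|_\square$. By the Cauchy–Schwarz inequality, the remaining points of $\mathcal I$ have $\pi$-mass at most $\rho/n^p+\sqrt{K\rho/n}\,\sum_i\|\sigma_i\|_2$. ∎

*Proof of Proposition 4.4.* Let $\pi$ be the law of $I_k$ under $Q$. Given a product set $B_1\times\dots\times B_p$, apply Lemma B.1 with $S=\bigcup_l(V_l\setminus B_l)$. This shows that $\|\pi-\pi_*\|_\square\le28p\epsilon\le Cp\,\delta_\ell/h$.

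Now apply Lemma B.2 to $\mathcal I=\{I_k:k\in R_0,\ a_{dk}>0\}$, and use $p\,12^{p/2}\le C4^p$. ∎

*Proof of Proposition 4.5.* In this proof, implied constants may depend on $f$ and $\gamma$. Put $V'=V_1\cup\dots\cup V_p$. Fix $i\in V_0$ and let $J=\{i,d\}\cup V'$. Then $|J|\le d^\gamma$ and $\ell(\mathbf 1_J)\le1+e^2$.

Put $u=\ln(fg/b_i)$, so that $3\le u\le\ln d$ for large $d$ and $e^{-u}=O(1/g)$. By the homogeneity of exponent measures,
$$\Lambda[z_J\le y,\ z_J\not\le\ln b_J+u]=e^{-u}\,\ell_M(\mathbf 1_J)\,H_{M|J}(y-\ln b_J-u),\tag{B.6}$$
and likewise for $\Lambda_*$, $\ell$ and $H_{|J}$.

Given a product set $B=B_1\times\dots\times B_p$, take $y_i=\infty$, $y_j=3$ on $\bigcup_lB_l$, $y_j=2$ on the rest of $V'$, and $y_d\in\{0,1\}$. The argument of $H_{M|J}$ is then at least $-\ln d\ge-\tau$ in every coordinate. So the two versions of (B.6) differ by $O(\Delta/g)$. Since $u\ge3$, the second condition on the left of (B.6) reduces to $z_i>\lambda_i$.

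Subtracting the identity for $y_d=0$ from the one for $y_d=1$, we find that the event $\mathcal E_{i,B}=\{z_i>\lambda_i,\ z_{V'}\le y_{V'}\}$ satisfies
$$Q[\mathcal E_{i,B}]=Q_*[\mathcal E_{i,B}]+O(\Delta/g)=\{\pi_*(B)+O(\Delta)\}/g .\tag{B.7}$$

Take $I_k$ and $\mathcal G$ from Lemma B.1, so that $Q[\mathcal G^c]=O(\Delta)$. Define measures on $V_1\times\dots\times V_p$ by $\pi_i(\cdot)=g\,Q[I_k\in\{i\}\times\cdot\,]$. Let $\mathcal E_i$ denote $\mathcal E_{i,B}$ for the full product set. On $\mathcal G$, the event $\mathcal E_{i,B}$ occurs if and only if $I_k\in\{i\}\times B$. Therefore
$$\big|\pi_i(B)/g-Q[\mathcal E_{i,B}]\big|\le Q[\mathcal G^c,\ i\in I_k]+Q[\mathcal G^c\cap\mathcal E_i].$$

The right-hand side does not depend on $B$. Summed over $i\in V_0$, its first term gives $Q[\mathcal G^c]$. Its second term gives $\sum_iQ[\mathcal E_i]-Q[\mathcal G]$, which is $O(\Delta)$ by (B.7). Using (B.7) once more, we obtain
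$$\frac1g\sum_{i\in V_0}\|\pi_i-\pi_*\|_\square=O(\Delta).\tag{B.8}$$

Fix $K\ge1$. At most $g/K$ indices $i\in V_0$ belong to $I_k$ for more than $\rho=Kd^3/g$ columns $k\in R_0$. By (B.8), the columns attached to these indices have total weight at most $1/K+O(\Delta)$. For each of the other indices, apply Lemma B.2 to $\pi_i$. Dividing by $g$ and summing gives
$$\sum_{k\in R_0}a_{dk}\le\frac2K+\frac{Kd^3}{gn^p}+O(\Delta)\Big(1+K\sqrt{\frac{d^3}{gn}}\Big).$$
Here $g\asymp d$, $n\asymp d^\gamma$, $\gamma p\ge3$ and $\Delta\le4/d$. The right-hand side is thus $2/K+o(1)$, and $K$ is arbitrary. ∎

## References

[1] A. Andoni, R. Krauthgamer and D. P. Woodruff. The sketching complexity of graph cuts. arXiv:1403.7058, 2014.

[2] C. Borell. Convex measures on locally convex spaces. *Arkiv för Matematik* 12, 1974.

[3] J. Bourgain, J. Lindenstrauss and V. Milman. Approximation of zonoids by zonotopes. *Acta Mathematica* 162, 1989.

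[4] D. Cooley and E. Thibaud. Decompositions of dependence for high-dimensional extremes. *Biometrika* 106, 2019.

[5] J. Dick. Optimal polynomial tractability exponents for the inverse star discrepancy. arXiv:2607.23571, 2026.

[6] A.-L. Fougères, C. Mercadier and J. P. Nolan. Dense classes of multivariate extreme value distributions. *Journal of Multivariate Analysis* 116, 2013.

[7] A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying sums of norms. *Proceedings of FOCS*, 2023.

[8] J. E. Littlewood. On bounded bilinear forms in an infinite number of variables. *Quarterly Journal of Mathematics* 1, 1930.

[9] A. Mourahib, A. Kiriliouk and J. Segers. Multivariate generalized Pareto distributions along extreme directions. *Extremes* 28, 2025. arXiv:2311.04618.

[10] A. Mourahib, A. Kiriliouk and J. Segers. A penalized least-squares estimator for extreme-value models with multiple extreme directions. arXiv:2506.15272.

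[11] A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 1973.

[12] V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.

[13] H. Rootzén, J. Segers and J. L. Wadsworth. Multivariate generalized Pareto distributions: parametrizations, representations, and properties. *Journal of Multivariate Analysis* 165, 2018.

[14] J. A. Tawn. Modelling multivariate extreme value distributions. *Biometrika* 77, 1990.

[15] M. J. Wainwright. *High-Dimensional Statistics: A Non-Asymptotic Viewpoint*. Cambridge University Press, 2019.
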